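# The price of upwardness for planar, outerplanar and bounded-treewidth DAGs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the largest upward local crossing number of an $n$-vertex planar DAG of maximum degree $\Delta$ is $\Theta(n/\log_\Delta n)$. As a function of $\Delta$ alone, it is $\Theta(\Delta)$ for outerplanar DAGs and $\Theta(\Delta^2)$ for treewidth 2. For treewidth 3 it is unbounded, even when $\Delta=3$. We also raise the lower bound for bipartite outerplanar DAGs from $\Omega(\log n)$ to $\Omega(\sqrt{n\log n})$. These results settle three open problems of Angelini et al.

## 1. Introduction

In an *upward drawing* of a directed acyclic graph (DAG), each edge is a curve that rises strictly from tail to head and avoids all other vertices. The *upward local crossing number* $\operatorname{lcr}^\uparrow(G)$ is the least $k$ such that $G$ has an upward drawing with at most $k$ crossings on each edge. Planarity, degree, diameter and treewidth refer to the underlying simple undirected graph.

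### Previous results

Angelini et al. [1] introduced this parameter. For DAGs with $n$ vertices and maximum degree $\Delta$ they proved:

- a lower bound $\Omega(\min\{\Delta,\log n\})$ for bipartite outerplanar DAGs (their Theorem 1);
- a lower bound $\Omega(\Delta)$ for planar DAGs of pathwidth 2 with $n=\Theta(\Delta)$ (their Theorem 2);
- upper bounds $O(n\Delta/\log_\Delta n)$ for planar DAGs and $O(m)$ for acyclic orientations of the $m\times m$ grid.

These are the best bounds I know of for these classes. A bachelor's thesis by Fockel [4] also studies upward $k$-planarity. I did not have access to its results, so they are not part of this comparison.

No superconstant lower bound is given in [1] for bounded-degree DAGs that are planar or have bounded treewidth. Open Problems 2–4 of [1] ask:

- **Problem 2.** Is $\operatorname{lcr}^\uparrow$ bounded by a function of $\Delta$ for outerplanar DAGs, or even for 2-trees?
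- **Problem 3.** Is it bounded by a function of $\Delta$ and the treewidth $\tau$? For undirected drawings, Wood and Telle [8] proved the bound $O(\Delta^2\tau)$.
- **Problem 4.** Is it $O(f(\Delta)\,n^{1-\varepsilon})$ for planar DAGs, for some $f$ and some $\varepsilon>0$?

### New results

For a graph class, let $L(n,\Delta)$ be the maximum of $\operatorname{lcr}^\uparrow$ over its DAGs with at most $n$ vertices and maximum degree at most $\Delta$. Throughout, $n$ is sufficiently large and $3\le\Delta\le n$.

**Theorem 1.** For planar DAGs, $L(n,\Delta)=\Theta(n/\log_\Delta n)$. The lower bound holds even with one source, one sink and treewidth at most 8. For acyclic orientations of the $m\times m$ grid, the maximum of $\operatorname{lcr}^\uparrow$ is $\Theta(m)$.

**Theorem 2.** For outerplanar DAGs, $L(n,\Delta)=O(\Delta)$. For bipartite outerplanar DAGs, $L(n,\Delta)=\Omega(\min\{\Delta,\sqrt{n\log n}\})$.

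**Theorem 3.** For DAGs of treewidth at most $\tau$:

1. if $\tau=2$, then $L(n,\Delta)=\Theta(\min\{\Delta^2,n\})$;
2. if $\tau=3$, then $L(n,3)=\Omega(\sqrt n/\log n)$;
3. if $\tau\ge4$ is fixed, then $L(n,\Delta)=\Theta(n/\log_\Delta n)$.

So the answer to Problem 2 is yes, and the answer to Problem 4 is no. The answer to Problem 3 is no: a bound in terms of $\Delta$ exists exactly when $\tau\le2$.

## 2. Preliminaries

The *range* of a curve is the set of its $y$-coordinates.

**Lemma 4.** In an upward drawing, let $W$ be a directed path. Let $Q$ be a curve running along edges, or parts of edges, that have no endpoint on $W$. Suppose that the range of $W$ contains that of $Q$, and that $Q$ has a point weakly left of $W$ and a point weakly right of $W$. Then an edge of $W$ crosses an edge used by $Q$.

*Proof.* The path $W$ is the graph $x=f(y)$ of a continuous function. By the intermediate value theorem, $x-f(y)$ vanishes somewhere on $Q$. ∎

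Let $p$ be a point on a horizontal line $\ell$. An *arch over $p$* is a curve along edges that starts on $\ell$ left of $p$, ends on $\ell$ right of $p$, and never goes below $\ell$. By Lemma 4, a directed path that contains $p$ and ends at a highest vertex crosses every arch over $p$ whose edges have no endpoint on the path.

For a tree $T$, the Cartesian product $T\,\square\,K_t$ has treewidth at most $t$. Indeed, along each edge of $T$ we can exchange the $t$ vertices of one fibre for those of the next, one at a time.

The lower bounds $\Omega(\Delta)$ and $\Omega(\Delta^2)$ need only be proved for large $\Delta$. This is because Papakostas's 8-vertex bipartite outerplanar DAG of maximum degree 3 is not upward planar (see [1]).

## 3. Planar DAGs and treewidth at least 4

### The lower bounds

**Lemma 5.** Let $V_1,\dots,V_6$ be disjoint vertex sets of a DAG $G$ such that, for $i\le 5$, every vertex of $V_i$ has a directed path to every vertex of $V_{i+1}$. Suppose that for $i=1,2,3$:

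- there is a set $M_i$ of $N\ge1$ edges from $V_i$ to $V_{i+3}$;
- the graph $G_i=G[V_{i+1}\cup V_{i+2}]$ has diameter at most $D$.

Then $\operatorname{lcr}^\uparrow(G)\ge N/(D+2)$.

*Proof.* In an upward drawing, $V_1,\dots,V_6$ appear in this order from bottom to top. A horizontal line $\ell$ between $V_3$ and $V_4$ meets all edges of $M_1\cup M_2\cup M_3$. Let $e$ and $f$ be a leftmost and a rightmost of these edges on $\ell$. Choose $i$ with $e,f\notin M_i$.

Each of $e$ and $f$ has an endpoint in $G_i$. Let $Q$ start on $\ell$, follow $e$ to $G_i$, follow a shortest path in $G_i$ to $f$, and follow $f$ back to $\ell$. It uses at most $D+2$ edges, none incident with $V_i\cup V_{i+3}$. Its range lies in the range of every edge of $M_i$. By Lemma 4, all $N$ edges of $M_i$ cross $Q$. ∎

For $N\ge2$, let $T_N$ be a plane rooted tree with $N$ leaves and height at most $h=\lceil\log_{\Delta-1}N\rceil$, whose inner vertices have between 2 and $\Delta-1$ children. It has fewer than $2N$ vertices. For $N\le n$ we have $h\le3\log_\Delta n$.

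**Planar DAGs.** Direct $T_N$ away from its root $s$, and let $x_1,\dots,x_N$ be its leaves from left to right. Add vertices $z_1,\dots,z_N$ and the path
$$x_1\to z_1\to x_2\to z_2\to\dots\to x_N\to z_N=:t.$$
Call the result a *block*. Every vertex of a block lies on a directed $s$–$t$ path, and the diameter is at most $2h+2$.

Take six blocks with vertex sets $V_1,\dots,V_6$, and add the edges $t_i\to s_{i+1}$ for $i\le5$. For $i\le3$ and each $j$, add an edge from $z_j$ in $V_i$ to $z_j$ in $V_{i+3}$. The resulting DAG $G$ has one source, one sink, maximum degree at most $\Delta$, and fewer than $18N$ vertices.

To see that $G$ is planar, draw the paths of blocks 1, 2, 3 from left to right on a horizontal line, with their trees below. Draw blocks 4, 5, 6 as their mirror image on a higher line. The edges between copies of $z_j$ are then vertical. For $i\ne3$, the edge $t_is_{i+1}$ runs between two neighbouring trees. Finally, $t_3$ and $s_4$ both lie on the outer face and can be joined there.

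A block is a subgraph of a subdivided Halin graph, so $H=G[V_1\cup V_2\cup V_3]$ has treewidth at most 3. Since $G-t_3s_4\subseteq H\,\square\,K_2$, the treewidth of $G$ is at most 8.

With $N=\lfloor n/18\rfloor$, Lemma 5 gives
$$\operatorname{lcr}^\uparrow(G)\ge \frac{N}{4h+7}=\Omega(n/\log_\Delta n).$$

**Grids.** Number the rows and columns from $0$ to $m-1$, and let $r=\lfloor(m-1)/12\rfloor$. Take two *spines*, directed from column 1 to column $12r$, in rows 1 and $m-1$. For $0\le j<3r$, add:

- a directed path that leaves the lower spine in column $4j+1$, rises to row $m-2$, steps right, and returns to that spine in column $4j+2$;
- a directed path that leaves the upper spine in column $4j+3$, descends to row 2, steps right, and returns to that spine in column $4j+4$;
- the edges from column $4j+2$ to column $4j+3$ in rows $2,\dots,m-2$.

Split the lower spine, together with its attached paths, into three groups $V_1,V_2,V_3$ of $4r$ consecutive columns. Split the upper one in the same way into $V_4,V_5,V_6$. Join the end of the lower spine to the start of the upper spine by a directed path through row 0 and column 0, and add the inner vertices of this path to $V_3$.

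This subgraph is acyclic. Orient all other grid edges according to a linear extension. Lemma 5 applies with $N=r(m-3)$ and $D=O(m)$, and gives $\Omega(m)$. The matching upper bound is from [1].

**Treewidth 4.** Take four copies $A,B,C,D$ of $T_N$, with roots $a,b,c,d$. Direct $A$ and $C$ towards their roots, and $B$ and $D$ away from their roots. Add $a\to b$, $c\to d$, and the paths $W_j=a_j\to b_j\to c_j\to d_j$ through the $j$-th leaves. This DAG is a subgraph of $T_N\,\square\,K_4$ and has maximum degree at most $\Delta$.

In an upward drawing, all of $B$ lies above every $a_j$ and below every $d_j$. On the horizontal line through $b$, take a leftmost and a rightmost edge $a_jb_j$, and join them through $B$. The resulting curve uses at most $2h+2$ edges. By Lemma 4 it is crossed by at least $N-2$ of the paths $W_j$. Taking $N=\lfloor n/8\rfloor$ gives $\Omega(n/\log_\Delta n)$.

### The upper bounds

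Böttcher, Pruessmann, Taraz and Würfl [2] bound the bandwidth of a graph with $n'$ vertices and maximum degree at most $\Delta$. It is at most $15n'/\log_\Delta n'$ if the graph is planar. It is at most $6n'/\log_\Delta(n'/(\tau+1))$ if the treewidth is at most $\tau$ and $n'>\tau+1$.

We use the bandwidth drawing of [1], but first subdivide the edges, which saves a factor $\Delta$. Pad $G$ to $n$ vertices and subdivide every edge once. The new graph has $\Theta(n)$ vertices and stays in the class. It therefore has an injective integer labelling in which adjacent labels differ by at most $B=O(n/\log_\Delta n)$.

Use the labels as $x$-coordinates of the vertices of $G$. Choose generic heights that follow a linear extension, and draw the edges of $G$ straight. If two edges cross, the labels of their subdivision vertices differ by at most $2B$. So each edge has at most $4B$ crossings.

This proves Theorems 1 and 3(3).

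## 4. Lower bounds for treewidth at most 3

### Bipartite outerplanar DAGs

The next proposition gives the lower bound in Theorem 2.

**Proposition 6.** For every $k\ge2$ there is a bipartite outerplanar DAG with $O(k^2/\log k)$ vertices, maximum degree $O(k)$, and $\operatorname{lcr}^\uparrow>k$.

*Proof.* Let $N=3k+1$ and $m=\lfloor\log_3k\rfloor$. A *gadget* starts from the 4-cycle formed by $c\to p\to w$ and $c\to q\to w$. For each $v\in\{p,q\}$, add:

- a directed path through $a^v_N,\dots,a^v_1,c$, and the edges $a^v_j\to v$, called the *legs* of $v$;
- a directed path through $w=b^v_0,b^v_1,\dots,b^v_N$, and the edges $v\to b^v_j$ for $j\ge1$.

On both paths, consecutive listed vertices are separated by one further vertex. Thus a fan of quadrilaterals is attached to each side of the 4-cycle.

We next thicken some outer edges, using the operation from the proof of Theorem 1 of [1]. The first round on an edge $x\to y$ adds a directed 3-edge path from $x$ to $y$ in the outer face. Each further round does the same to all edges added in the previous round. After $i$ rounds there are $3^i-1$ new vertices and $i+1$ edge-disjoint $x$–$y$ paths. For $1\le j\le m$, apply $m-j$ rounds to both edges between $b^v_{j-1}$ and $b^v_j$.

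Now there are $m+1$ edge-disjoint undirected $v$–$w$ paths. For $0\le i\le m$, the $i$-th takes the edge $vb^v_i$ and descends to $w$. Concatenating these paths for $p$ and for $q$ gives $m+1$ edge-disjoint $p$–$q$ paths, all of whose vertices are reachable from $c$ and different from $c$.

The gadget has $O(k)$ vertices. Identify the vertices $c$ of $r=\lfloor2k/(m+1)\rfloor+2$ gadgets. The result is a bipartite outerplanar DAG of the stated size and degree. Suppose it has an upward drawing with at most $k$ crossings per edge. Let $\ell$ be the horizontal line through $c$. Every leg meets $\ell$.

*Claim.* In any gadget, among any $2k+1$ legs of $p$ and any $2k+1$ legs of $q$, some leg of $p$ and some leg of $q$ meet $\ell$ on opposite sides of $c$.

Otherwise all these legs are on one side. By symmetry, assume that a farthest one is a leg of $p$. Let $Q$ follow $cp$ and then descend this leg to $\ell$. The chosen legs of $q$ extend to $2k+1$ edge-disjoint paths $a^q_j\to q\to b^q_j$, each starting below $c$ and ending above $w$. By Lemma 4 they all cross $Q$. But $Q$ uses only two edges. This contradiction proves the claim.

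Since $N-m\ge2k+1$, repeated use of the claim gives $m+1$ disjoint such pairs of legs. Together with the $p$–$q$ paths, they form $m+1$ edge-disjoint arches over $c$ in each gadget. These arches use no edge incident with $c$.

A highest vertex of the drawing is a vertex $b^v_N$ of some gadget. The two-edge path $c\to v\to b^v_N$ crosses all $(r-1)(m+1)>2k$ arches of the other gadgets, a contradiction. ∎

### Treewidth 2

Take vertices $u,v$, and for $i,j\in\{1,\dots,d\}$ take the directed paths
$$x_{ij}\to a_i\to u\to w_i\to v\to b_i\to y_{ij}
\qquad\text{and}\qquad W_{ij}=x_{ij}\to w_i\to y_{ij}.$$
Their union is a DAG with $O(d^2)$ vertices and maximum degree $2d+2$. Its treewidth is at most 2: eliminate first the $x_{ij},y_{ij}$, then the $a_i,b_i$, and then the $w_i$.

In an upward drawing, every $W_{ij}$ starts below $u$ and ends above $v$. On the horizontal line through $u$, let $x_{ij}w_i$ and $x_{i'j'}w_{i'}$ be a leftmost and a rightmost edge of these paths. Join them via $w_i,u,w_{i'}$. This curve uses at most four edges. By Lemma 4, it is crossed by every path $W_{i''j''}$ with $i''\notin\{i,i'\}$. Hence $\operatorname{lcr}^\uparrow\ge d(d-2)/4$.

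Taking $d=\Theta(\min\{\Delta,\sqrt n\})$ gives the lower bound in Theorem 3(1).

### Treewidth 3

Let $N=2^h$ with $h\ge1$. An *in-tree* or *out-tree* is here a complete binary tree of height $h$, directed towards or away from its root. A subscript $j$ denotes the $j$-th leaf.

A gadget consists of in-trees $A,X',Y'$ and out-trees $X,Y,B$, with the following further edges:

- an edge from the root of $A$ to the root of $X$, and one from the root of $Y'$ to the root of $B$;
- the edges $X_j\to X'_j$ and $Y_j\to Y'_j$ for all $j$;
- the sets $M=\{A_j\to Y_j:j\le N\}$ and $M'=\{X_j\to B_j:j\le N\}$.

Take $N$ gadgets, an in-tree $I$, an out-tree $O$, and an edge $e_0$ from the root of $I$ to the root of $O$. In the $i$-th gadget, identify the root of $X'$ with $I_i$ and the root of $Y$ with $O_i$. This DAG has $\Theta(N^2)$ vertices and maximum degree 3.

To bound its treewidth, add the edges $I_iO_i$. Let $T$ consist of two complete binary trees of height $h$ with adjacent roots. Each gadget is now a subgraph of $T\,\square\,K_3$, with layers $(A,X)$, $(Y,X')$ and $(Y',B)$. The graph on $I\cup O$ is contained in the product of a tree and $K_2$. The gadgets are glued to it along edges, so the treewidth is at most 3.

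Suppose an upward drawing has at most $k<(N-1)/(4h+3)$ crossings per edge. For every gadget, the order from bottom to top is
$$A,\quad X\cup X',\quad e_0,\quad Y\cup Y',\quad B.$$
Choose a horizontal line $\ell$ that contains no crossing and meets $e_0$ in an interior point $p$. It meets all edges of $M\cup M'$ in every gadget.

Suppose that in some gadget these edges are all on one side of $p$, and let $f$ be the farthest.

- If $f\in M$, go up from $p$ through $O$ and $Y$ to the head of $f$, and then down $f$ to $\ell$. By Lemma 4, all $N$ edges of $M'$ cross this curve.
- If $f\in M'$, go down from $p$ through $I$ and $X'$ to the tail of $f$, and then up $f$ to $\ell$. By Lemma 4, all $N$ edges of $M$ cross this curve.

Either curve uses at most $2h+3$ edges, which contradicts the bound on $k$.

So each gadget has an edge of $M$ and an edge of $M'$ on opposite sides of $p$. Joining their heads through $Y'\cup B$ gives an arch over $p$ that avoids the vertices of $I\cup O$. A highest vertex is a leaf of some $B$, and it is reached by a directed path of $4h+3$ edges that starts with $e_0$. This path crosses the arches of the other $N-1$ gadgets, again a contradiction. This proves Theorem 3(2).

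## 5. Upper bounds for outerplanar DAGs and treewidth 2

### Reduction to 2-trees

**Lemma 7.** A graph with at least three vertices, treewidth at most 2 and maximum degree at most $\Delta$ is a subgraph of a 2-tree of maximum degree $O(\Delta)$. If the graph is outerplanar, the 2-tree can be chosen outerplanar.

*Proof.* A zigzag triangulation of a polygon adds at most two edges at each vertex. In the outerplanar case, place the vertices on a circle with noncrossing chords, complete the outer cycle, and triangulate each inner face in zigzag fashion.

In general, first link the components in a chain to obtain a connected graph $G_0$. Process each vertex $v$ in turn. From each component of the current graph minus $v$, choose one $G_0$-neighbour of $v$, and join the chosen vertices by a path. This glues the pieces at $v$ along edges of a fan, so the treewidth stays at most 2. The final graph is 2-connected, and its degrees are at most three times those in $G_0$.

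This graph has no $K_4$ minor. So its SPQR-tree [3] has only S-nodes (cycles) and P-nodes (at least three parallel edges), and no two nodes of the same type are adjacent. Add all virtual edges that are missing, and zigzag-triangulate each cycle. The result consists of triangulated polygons glued along edges in a tree-like way, so it is a 2-tree.

The nodes containing a vertex $v$ form a subtree. Attach a leaf to it for each real edge at $v$. Then its S-nodes have degree 2 and its P-nodes have degree at least 3. Hence it has fewer than $2\deg(v)$ S-nodes, and each contributes at most four edges at $v$. ∎

Orient the added edges according to a linear extension. The bound $O(n)$ holds in any generic straight-line upward drawing. So the remaining upper bounds in Theorems 2 and 3(1) follow from the next proposition.

**Proposition 8.** An acyclically oriented 2-tree $G$ of maximum degree $\Delta$ has $\operatorname{lcr}^\uparrow(G)\le35\Delta^2+44\Delta$. If $G$ is outerplanar, then $\operatorname{lcr}^\uparrow(G)\le88\Delta$.

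The proof groups the vertices into nested *boxes*. Each new vertex either opens a box or is placed at the top or bottom of an existing one. The distinction between transitive and other vertices comes from work on stack layouts [5, 7]. The edges are L-shaped, as in [6].

### Anchors

Build $G$ from an edge $r_0r_1$ by repeatedly adding a vertex $w$ adjacent to both ends of an existing edge. Call these ends the *anchors* of $w$. Let $a(w)$ be the older anchor and $b(w)$ the younger one. The vertex $r_0$ has no anchors, and $a(r_1)=b(r_1)=r_0$. For all other $w$, the vertex $a(w)$ is an anchor of $b(w)$.

A vertex is *transitive* if it has an incoming edge from one anchor and an outgoing edge to the other. In the outerplanar case, choose $r_0r_1$ to be an outer edge. Then no two vertices have the same pair of anchors.

Let $T$ be the tree rooted at $r_0$ in which $b(w)$ is the parent of $w$. Let $T_w$ be the set of descendants of $w$; a vertex counts as its own ancestor and descendant. Both anchors of a vertex are its $T$-ancestors. Induction along the path from $w$ to $q$ gives:

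**(F1)** If $q\in T_w$ has an anchor $p\notin T_w$, then $p$ is an anchor of $w$.

### Boxes

We build a second rooted tree $S$ and declare some vertices *leaders*. Write $\beta(v)$ for the nearest leader among the $S$-ancestors of $v$. The root $r_0$ is a leader, and $r_1$ is an *ordinary* child of $r_0$. Two edges *agree* at a common endpoint if both enter it or both leave it.

Process the other vertices $w$ in construction order, and put $m=\beta(b(w))$.

- If $a(w)$ is not an anchor of $m$ and $w$ is transitive, then $w$ is a *leader*. Its $S$-parent is $b(w)$.
- If $a(w)$ is an anchor of $m$ and the edges $a(w)w$ and $a(w)m$ disagree at $a(w)$, then $w$ is an *exit of $m$*. Its $S$-parent is $b(m)$.
- Otherwise $w$ is *ordinary*. Its $S$-parent is $b(w)$.

Let $S_w$ be the set of $S$-descendants of $w$. Every $S$-parent is a $T$-ancestor, so $S_w\subseteq T_w$. The *boxes* are the sets $S_m$ with $m$ a leader.

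**(F2)** The anchors of a leader $w\ne r_0$ lie in $S_{\beta(b(w))}$. For a non-leader $w$, we have $b(w)\in S_{\beta(w)}$, and one of the following holds:

- (i) $a(w)\in S_{\beta(w)}$ and $w$ is not transitive;
- (ii) $a(w)$ is an anchor of $\beta(w)$, and the edges joining $a(w)$ to $w$ and to $\beta(w)$ agree at $a(w)$.

*Proof.* We use induction in construction order. The vertex $r_1$ satisfies (i). For a later vertex $w$, write $a=a(w)$, $b=b(w)$ and $m=\beta(b)$. Since $a$ is an anchor of $b$, either $a\in S_m$, or $a$ is an anchor of $m$ and $ab$ agrees with $am$ at $a$. This is trivial if $b=m$, and holds by induction otherwise.

If $a\in S_m$, then $w$ is a leader or an ordinary non-transitive vertex, and the assertion holds. Otherwise $w$ is ordinary and satisfies (ii), or $w$ is an exit of $m$.

If $w$ is an exit, then $aw$ and $ab$ disagree at $a$. So $a$ is the middle vertex of the acyclic triangle $abw$, and $w$ is not transitive. The box of $\beta(w)=\beta(b(m))$ contains $S_m$, and hence $b$. It contains $a$ by induction applied to $m$. Thus (i) holds. ∎

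**(F3)** If $m$ is a leader and $q\in S_m$ has an anchor outside $S_m$, then $\beta(q)=m$.

Otherwise $m'=\beta(q)$ is a proper $S$-descendant of $m$. By (F2), all anchors of $q$ would then lie in $S_{\beta(b(m'))}\subseteq S_m$.

### The horizontal order

The only $S$-child of $r_0$ is $r_1$. Order the $S$-children $x$ of any other vertex $w$ in three consecutive groups:

1. the leaders;
2. the non-leaders with $a(x)\ne a(w)$;
3. the non-leaders with $a(x)=a(w)$.

Let $\prec$ be the resulting preorder of $S$. Each $S_w$ is an interval of $\prec$ that starts at $w$. An exit of $m$ comes after all of $S_m$, so $b(v)\prec v$ for every $v\ne r_0$. Hence every vertex follows its anchors, and $w$ is the first vertex of $T_w$. Together with (F1), this gives:

**(F4)** If $q\in S_w$ has an anchor $p\notin S_w$, then $p$ is an anchor of $w$.

Let $P_0(w)$ consist of $w$ and its anchors. Let $P(w)$ consist of $P_0(w)$ and the anchors of all $S$-children of $w$. The definitions give:

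**(F5)** Every $S$-child $x$ of $w$ has $a(x)\in P_0(w)$. Moreover, either $b(x)=w$, or $x$ is an exit of the leader $m=\beta(b(x))$, which is an $S$-child of $w$.

In particular, $w$ has at most $3\Delta$ children in $S$, so $|P(w)|\le3\Delta+3$.

**(F6)** In the outerplanar case, $|P(w)|\le7$, and group 3 has at most one member.

*Proof.* The vertex $w$ has at most two $T$-children $m$. For each anchor $u$ of $m$, the vertices of $T_m$ that have anchor $u$ form a descending path of $T$. This gives at most four paths, at most one of which has $u=a(w)$. Each non-leader $S$-child $x$ of $w$ lies on one of these paths, with $u=a(x)$.

No path contains two such children $x$ and $x'$. Indeed, $x'\in T_x\setminus\{x\}$ would imply $b(x')\succeq x$. But $b(x')$ equals $w$ or lies in the box of a leader child of $w$, so $b(x')\prec x$. Thus $w$ has at most four non-leader children, and at most one of them is in group 3. Now apply (F5). ∎

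### The vertical order

Insert the vertices, in the order $\prec$, into a list read from bottom to top. Start with $r_0$.

- Insert a leader $w$ immediately next to $b(w)$, on the side where $a(w)$ lies.
- Insert a non-leader $w$ immediately above all present vertices of $S_{\beta(w)}$ if $b(w)\to w$, and immediately below them otherwise.

**(F7)** At all times, the present vertices of each box are consecutive in the list.

To see this, let $J=\{b(w)\}$ if $w$ is a leader, and let $J$ be the present part of $S_{\beta(w)}$ otherwise. The vertex $w$ is inserted at an end of $J$. Every previously started box that contains $w$ also contains $J$. The present part of every other box is contained in $J$ or disjoint from $J$. So no box is split.

All edges point upward in the final list. A leader $w\ne r_0$ is transitive and is placed between its anchors, as required. For a non-leader $w$, the edge to $b(w)$ is correct because $b(w)\in S_{\beta(w)}$. The edge to $a(w)$ is correct in case (i) of (F2) for the same reason. In case (ii) it is correct because, by (F7), $w$ and $\beta(w)$ lie on the same side of $a(w)$.

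### The drawing

Use the ranks in the two orders as coordinates. From now on, write each edge as $pq$ with $p$ an anchor of $q$, regardless of its direction. Draw it vertically from $p$ to the height of $q$, and then horizontally to $q$. Finally, move each bend by a tiny generic amount, so that its height lies strictly between those of $p$ and $q$. This is an upward drawing.

Two adjacent edges cross at most three times. This accounts for at most $6\Delta$ crossings per edge.

Two nonadjacent edges $pq$ and $p'q'$ with $p\prec p'$ cross at most once. They cross exactly when $p'\prec q$ and the height of $q$ lies between those of $p'$ and $q'$. Call such a pair of edges *interleaved* if $p\prec p'\prec q\prec q'$, and *nested* if $p\prec p'\prec q'\prec q$. We bound all interleaved pairs, and those nested pairs that cross.

In the outerplanar case, put $\kappa=7$ and $R=5\kappa\Delta$. In general, put $\kappa=3\Delta+3$ and $R=5\kappa\Delta+\Delta^2$. Below, "child" and "ancestor" refer to $S$ unless stated otherwise.

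**Claim A.** For each edge $pq$, at most $R$ edges $p'q'$ satisfy $p\prec p'\prec q\prec q'$.

*Proof.* Let $t$ be the lowest common ancestor of $p$ and $q$, and let $w$ be that of $q$ and $q'$. Let $x$ be the child of $w$ with $q'\in S_x$. Since $p'\prec q\prec x$, (F4) shows that $p'$ is an anchor of $x$. So $p'\in P(w)$. We now limit the choices for $w$.

*Case 1: $w$ is a proper ancestor of $t$.* Since $S_t$ is an interval, $p'\in S_t$, and so $p'\succ w$. By (F5), $m=\beta(p')$ is a child of $w$. The vertex $t$ lies on the $S$-path from $m$ to $p'$, so $\beta(t)=m$. Hence $w=b(\beta(t))$.

*Case 2: $w=t$, $w=q$, or $b(w)=p$.* This gives at most three choices, since $w$ is a $T$-ancestor of $q$.

*Case 3: neither case applies.* Then $p\notin S_w$, so $p=a(w)$ by (F4). Let $x_0\prec x$ be the child of $w$ with $q\in S_{x_0}$. By (F4), $p$ is an anchor of $x_0$. Since $b(x_0)\in S_w$, we have $p=a(x_0)$.

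If $x_0$ is a leader, then (F3) gives $w=b(\beta(q))$. Otherwise $x_0$ belongs to group 3, and hence so does $x$. By (F6), this is impossible in the outerplanar case. In general it implies $a(x)=p$, so $p'=b(x)$ is a neighbour of $p$.

Thus $p'$ lies in one of five sets $P(w)$ determined by $pq$, or, in the general case only, it is a neighbour of $p$. Each choice of $p'$ gives at most $\Delta$ edges. ∎

**Claim B.** For each edge $p'q'$, at most $\kappa\Delta+R$ edges $pq$ satisfy $p\prec p'\prec q\prec q'$.

*Proof.* Let $t$ be the lowest common ancestor of $p'$ and $q'$. Then $q\in S_t$. If $t=p'$, then $p\in P(t)$ by (F4).

Otherwise, let $x$ be the child of $t$ with $q'\in S_x$. By (F4), $p'$ is an anchor of $x$. Since $p'\succ t$, (F5) gives $p'=b(x)$. Let $x_0$ be the child of $t$ with $q\in S_{x_0}$.

If $p\notin S_{x_0}$, then $p\in P(t)$ by (F4). There are at most $\kappa\Delta$ such edges. If $p\in S_{x_0}$, then
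$$a(x)\preceq t\prec p\prec p'\prec q.$$
So $pq$ is among the at most $R$ edges counted by Claim A for the edge $a(x)p'$. ∎

**Claim C.** If a nested pair $pq$, $p'q'$ crosses, then $p,p'\in P_0(w)$, where $w=b(\beta(q))$.

*Proof.* Let $S_{m_0}$ be the smallest box containing $p'$ and $q$. It also contains $q'$. If $\beta(q)=m_0$, then $q$ is a non-leader and was inserted above or below both $p'$ and $q'$. This contradicts the crossing.

So $q\in S_m$ for a leader $m$ whose parent $w=b(m)$ has $\beta(w)=m_0$. By minimality, $p'\notin S_m$, and hence $p\prec p'\prec m$. By (F3) and (F4), $\beta(q)=m$ and $p$ is an anchor of $m$. Thus $p\in P_0(w)$. If $q'\in S_m$, then $p'$ is also an anchor of $m$, and we are done.

Suppose instead that $q'\prec m$. By (F7), the height of $m$ lies between those of $p'$ and $q'$. If $q'\prec w$, then $w\ne m_0$, so $w$ was inserted above or below both $p'$ and $q'$. The same then holds for $m$, which was inserted next to $w$. This is a contradiction.

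Hence $w\preceq q'\prec m$. If $q'=w$, then $p'\in P_0(w)$. Otherwise $q'\in S_{m'}$ for a child $m'\prec m$ of $w$, and $m'$ is a leader. By (F7), $p'\notin S_{m'}$, since $m$ lies between $p'$ and $q'$ in height. By (F4), $p'$ is an anchor of $m'$, so $p'\in P_0(w)$. ∎

By Claim C, an edge is the outer edge $pq$ of at most $3\Delta$ crossing nested pairs. Since $P_0(w)$ is a clique and $p\prec p'$, the vertex $p$ is an anchor of $p'$. So an edge is the inner edge $p'q'$ of at most $2\Delta$ such pairs.

In total, each edge has at most
$$6\Delta+R+(\kappa\Delta+R)+5\Delta$$
crossings. This equals $88\Delta$ in the outerplanar case and $35\Delta^2+44\Delta$ in general. This proves Proposition 8, and with it Theorems 2 and 3. ∎

## 6. What remains open

Two cases are not determined as functions of $n$. For outerplanar DAGs of unrestricted degree, the maximum of $\operatorname{lcr}^\uparrow$ lies between $\Omega(\sqrt{n\log n})$ and $O(n)$. For bounded degree and treewidth 3, it lies between $\Omega(\sqrt n/\log n)$ and $O(n/\log n)$.
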